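\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\providecommand{\C}{}\renewcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\dD}{\partial\D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\LL}{\mathscr L}
\newcommand{\PP}{\mathscr P}
\newcommand{\RR}{\mathscr R}
\newcommand{\EE}{\mathscr E}
\newcommand{\cb}{\mathfrak b}
\newcommand{\qf}{\mathfrak f}
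\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fS}{\mathfrak S}
\newcommand{\vt}{{\bm t}}
\newcommand{\nvt}{|\vt|}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\df}{\mathop{}\!\mathrm d}
\newcommand{\inpd}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\title[A short proof of the limit theorem for cuspidal orbits]
{A short proof of the limit theorem for cuspidal orbits on Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a cofinite Fuchsian group with cusps, and let $\qf$ be a quantum
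modular form for $G$ whose period functions are H\"older continuous and have a
moment of positive order. Bettin, Drappeau and Lee found an asymptotic formula,
with a power-saving error term, for the characteristic function of $\qf$ on an
orbit of cusps ordered by denominators. We give a short self-contained proof of
their theorem, with the same hypotheses, error terms and explicit parameters.

The main ingredient is an elementary estimate of Dolgopyat type, obtained by
comparing a variance at two nearby points. It gives contraction after a number of
steps independent of the frequency, and is therefore needed only on the line
$\Re s=1$ and without the period functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Run Euclid's algorithm on a random fraction of denominator at most $Q$, and charge
a cost for each division. Hensley~\cite{Hen94} proved that the number of divisions
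is asymptotically Gaussian. Baladi and Vall\'ee~\cite{BV05}, building
on~\cite{Val03} and on Dolgopyat's estimates~\cite{Dol98}, showed for costs of
moderate growth that the Laplace transform of the total cost behaves like a power
of $Q$, up to a relative error $O(Q^{-\delta})$.

The values of a quantum modular form of weight $0$, in the sense of
Zagier~\cite{Zag10}, are total costs of this kind, the cost of one step being a
period function. This led Bettin and Drappeau~\cite{BD22} to allow H\"older costs
with heavy tails, and Lee and Sun~\cite{LS25} to study finite extensions of the
Gauss map. Recently Bettin, Drappeau and Lee~\cite{BDL} replaced $\SL(2,\Z)$ by a
general cofinite Fuchsian group with cusps, with applications to central values of
$L$-series~\cite{BDL2}. Informally, their theorem reads as follows.

\medskip
\emph{If the period functions of $\qf$ are H\"older continuous and have some
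moment, then the values of $\qf$ at cusps of denominator at most $Q$ have, near
the origin and up to a power-saving error, a characteristic function of the same
shape as that of a sum of about $\log Q$ independent random variables.}
\medskip

Our aim is to give a short proof of this theorem. For bounded costs in Euclid's
algorithm, Morris~\cite{Mor15} found a short proof of the Gaussian law which
avoids Dolgopyat's estimates, at the price of the error term. Kim and
Lee~\cite{KL26} have since obtained Gaussian laws with a fixed denominator, for
bounded Lipschitz costs and for modular symbols. These are statements of
convergence in law. Here we keep the power saving, the heavy tails and the general
group.

The setting, which is that of~\cite{BDL}, is recalled first. The theorem is stated
in Section~\ref{sec:main}, and the two proofs are compared in
Section~\ref{sec:overview}.

\subsection{The group, denominators and the probability space}

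Let $G\subset\SU(1,1)$ be a finitely generated discrete group of finite covolume,
acting on the unit disk $\D$. Assume that $G$ contains neither $-\mathrm{id}$ nor
elliptic elements, and that $1$ belongs to the set $C(G)$ of cusps. Fix
$\cb\in C(G)$ and a scaling matrix $s_\cb\in\SU(1,1)$, so that $s_\cb1=\cb$. The
denominator $q(x)$ of $x=g\cb$ is defined by
\[ \Upsilon(x):=|(gs_\cb)'(1)|^{-1/2},\qquad q(x):=\tfrac12|x-1|\,\Upsilon(x). \]
By the chain rule,
\begin{equation}\label{eq:upsilon}
 \Upsilon(gx)^{-2}=|g'(x)|\,\Upsilon(x)^{-2}\qquad(g\in G,\ x\in G\cb).
\end{equation}
Fix a smooth function $\psi:\dD\to\R_+$ which vanishes near $1$ but not
identically. With $\Omega_Q:=\{x\in G\cb: 0<q(x)\le Q\}$, put
\[ \E_Q(F(x)):=\sum_{x\in\Omega_Q}\psi(x)F(x)\Big/\sum_{x\in\Omega_Q}\psi(x) \]
for all $Q\ge2$ such that the last sum is non-zero.

\subsection{Fundamental domain and branches}

Fix a fundamental domain $R$ which is an ideal polygon (see~\cite{Tuk73} for its
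existence). Its vertex set $V$ cuts $\dD$ into $2N\ge4$ closed arcs $[a]$, numbered
counter-clockwise by the letters $a\in\Sigma=\Z/2N\Z$. The side pairing provides an
involution $a\mapsto\hat a$ without fixed points, and generators $g_a$ of $G$ with
\[ g_{\hat a}=g_a^{-1},\qquad g_a[\hat a]=\overline{\dD\setminus[a]}. \]
We use two classical facts~\cite{Kat92}: $C(G)=GV$, and a non-trivial element of
$G$ fixing a cusp is parabolic.

A word $w=a_1\dotsb a_n$ is \emph{admissible} if $a_{j+1}\ne\hat a_j$ for all $j$.
We then write
\[ g_w:=g_{a_1}\dotsb g_{a_n},\qquad [w]:=g_{a_1}\dotsb g_{a_{n-1}}[a_n],\qquad
   \hat w:=\hat a_n\dotsb\hat a_1. \]
The \emph{sign} of an admissible pair $ab$ is $\pm$ if $b=\hat a\pm1$, and $0$
otherwise. The signs of a word are those of its consecutive pairs. Put
\[ K_a:=\bigcup_{ab\text{ of sign }0}[ab],\qquad K:=\bigcup_aK_a,\qquad
   W:=\{g_av: a\in\Sigma,\ v\in V\setminus[\hat a]\}\subset K. \]
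A \emph{branch} is a pair $h=(w,b)$ with $w$ non-empty and $wb$ admissible. We
identify it with the map $g_w:K_b\to\dD$, and its signs are those of $wb$. Let
$\cH$ be the set of branches none of whose signs, except possibly the first, is
$0$. These are the inverse branches of the map $\cF_K$ of first entry into $K$ under
the Bowen--Series map (Section~\ref{sec:bs}). In~\cite{BDL} the branches with the
same $w$ are merged, which changes the sums~\eqref{eq:moments} below by bounded
factors only.

\subsection{Multiplier system and quantum modular forms}

Let $\Theta\subset\GL(d,\R)$ be a finite group. Let $\vth_g:\dD\setminus V\to\Theta$
($g\in G$) satisfy $\vth_{g_1g_2}(x)=\vth_{g_2}(x)\vth_{g_1}(g_2x)$ whenever
$x,g_2x\notin V$. We consider a map $\qf:C(G)\to\R^d$ subject to the following
conditions, in which $\|\cdot\|_{(\kappa_0)}$ is the H\"older seminorm.

\begin{hypothesis}\label{hyp}\
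\begin{enumerate}[(a)]
\item For each branch $h=(w,b)$, the map $\vth_{g_w}$ has a constant value $\vth_h$
on $[b]\setminus V$. There is $r_0\ge1$ such that, for all $a,b\in\Sigma$, every
element of $\Theta$ equals $\vth_h$ for some branch $h=(aw,b)$ with exactly $r_0-1$
zero signs.
\item There are $\alpha,\lambda>0$, $\kappa_0\in(0,1]$, and for each $h=(w,b)\in\cH$
a map $\phi_h:K_b\to\R^d$, such that
\begin{gather}
 \vth_h\,\qf(h(y))=\qf(y)+\phi_h(y)\qquad(y\in C(G)\cap K_b),\label{eq:qmf}\\
 \sum_{h\in\cH}\|h'\|_\infty\big(\|\phi_h\|_\infty^\alpha
   +\|\phi_h\|_{(\kappa_0)}^\lambda\big)<\infty.\label{eq:moments}
\end{gather}
\end{enumerate}
\end{hypothesis}

The bound~\eqref{eq:moments} is condition $(M_K)$ of~\cite{BDL}, under which their
theorem is proved. Their second, stronger condition $(M_c)$ is treated in
Section~\ref{sec:Mc}.

\subsection{Main statement}\label{sec:main}

Define
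\[ \xi(x):=\int_{\dD\setminus[a]}\frac{|\df z|}{|x-z|^2}\qquad(x\in K_a). \]
Pick $x\in K$ with density proportional to $\xi$ and, independently, a uniform
$\vth\in\Theta$. Almost surely $x=h(y)$ for a unique $h\in\cH$ (see
Lemma~\ref{lem:tail}), and we set
\begin{equation}\label{eq:Phi}
 \Phi:=\vth\,\phi_h(y),\qquad \fd:=-\E\log|h'(y)|=\E\log|\cF_K'(x)|.
\end{equation}
Note that $\fd$ does not depend on $\qf$.

\begin{theorem}[{\cite[Theorems~1.3 and~10.3]{BDL}}]\label{th:main}
Assume Hypothesis~\ref{hyp}. Then $0<\fd<\infty$ and $\E|\Phi|^\alpha<\infty$. There
are $t_0,\delta_0>0$ and maps $U_1,U_2:[-t_0,t_0]^d\to\C$ such that
\[ \E_Q\big(\e^{i\inpd{\vt,\qf(x)}}\big)
   =\exp\big(U_1(\vt)\log Q+U_2(\vt)+O(Q^{-\delta_0})\big)\qquad(\nvt<t_0). \]
For every $\eps\in(0,\alpha)$,
\begin{align*}
 U_1(\vt)&=2\fd^{-1}\,\E\big(\e^{i\inpd{\vt,\Phi}}-1\big)
            +O_\eps(\nvt^2+\nvt^{2\alpha-2\eps}),\\
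 U_2(\vt)&=O_\eps(\nvt+\nvt^{\alpha-\eps}).
\end{align*}
If $\alpha>2$, then moreover
\[ U_1(\vt)=i\inpd{\vt,\mu_\Phi}-\tfrac12\vt^T\Sigma_\Phi\vt
            +O_\eps(\nvt^3+\nvt^{\alpha-\eps}), \]
where $\mu_\Phi=2\fd^{-1}\E(\Phi)$ and $\Sigma_\Phi$ is the real positive
semi-definite matrix~\eqref{eq:Sigma}.

Apart from $G,R,\cb,\psi$, the constants depend only on
$\Theta,\kappa_0,\alpha,\lambda$, and on upper bounds for the sum~\eqref{eq:moments}
and for $\max_{V\cup W}|\qf|$.
\end{theorem}

\subsection{Overview}\label{sec:overview}

We keep the outer frame of~\cite{Val03,BV05,BD22,BDL}. A Dirichlet series is written
in terms of a transfer operator $\LL_{s,\vt}$, continued to the left of $\Re s=1$,
and inverted by Perron's formula. The choice of a small H\"older exponent to absorb
weak moments is also taken from~\cite{BD22,BDL}, and the extension by a finite group
from~\cite{LS25,BDL}. The simplifications concern the continuation, which is where
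the difficulty lies.

\emph{Non-zero frequencies.} Write $s=\sigma+i\tau$. In~\cite{BDL}, large $\tau$ are
handled by a strong non-integrability condition, van der Corput's lemma, and a
passage from $L^2$ to $L^\infty$ after about $\log|\tau|$ iterations. The period
functions and the parameter $\sigma$ are carried through these estimates, and bounded
$\tau$ need a separate argument. We replace all of this by
Proposition~\ref{prop:osc}. The loss of $L^2$ norm under $\LL_{1+i\tau,0}^n$ is a
variance. If it is small, then the terms making up $F=\LL_{1+i\tau,0}^nf$ are close to
$F$ on average. A shift of the variable by about $1/|\tau|$ rotates these terms
through different angles, so $F$ itself must be small. This yields contraction in a
number of steps independent of $\tau$, a property which survives small changes of
$\sigma$ and $\vt$.

Comparing two branches at scale $1/|\tau|$ is Dolgopyat's idea~\cite{Dol98}. That
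norms of Sobolev type give a spectral gap uniform in the frequency is known, for
smooth expanding maps and by Fourier or semiclassical analysis, from work of
Tsujii~\cite{Tsu08}, Faure~\cite{Fau11} and Chen and Hu~\cite{CH15}; see
also~\cite{CF26}. Our norm is an elementary substitute for theirs, in the spirit
of Haj{\l}asz~\cite{Haj96}. We do not know an earlier instance of the variance
argument.

\emph{Geometry.} The density $\xi$ is classical~\cite{Ser85,AF91,Sta04}, and
formula~\eqref{eq:ph} appears in~\cite[Section~3.4]{BDL}. We read from this one
formula the normalisation, the contraction and the little non-integrability that we
need. Convergence to the left of $\Re s=1$ is obtained in~\cite{BDL} from a second
accelerated map, its natural extension and its transfer operators. We retain only
the underlying idea of cutting a word where it changes direction, which goes back
to~\cite{AMU16}, and sum lengths of arcs (Lemma~\ref{lem:tail}).

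\emph{The pole.} Near $s=1$, a classical argument in the style of Doeblin and
Fortet~\cite{DF37} and a geometric series reduce the problem to one scalar equation.
We need neither quasi-compactness nor perturbation theory of eigenvalues. The count
of cusps, which~\cite{BDL} imports from the spectral theory in~\cite{PR18}, is the
case $\vt=0$ of the argument.

No result of~\cite{BDL} is used.

\subsubsection*{Organisation of the paper}
\begin{itemize}
\item Sections~\ref{sec:bs} and~\ref{sec:metric} contain the coding of cusps and the
geometric estimates.
\item Section~\ref{sec:transfer} introduces the operators and the generating series,
and Section~\ref{sec:contraction} proves the contraction estimates.
\item Sections~\ref{sec:continuation} and~\ref{sec:pole} continue the series and
locate its pole. The theorem is deduced in Section~\ref{sec:end}.
\item Section~\ref{sec:Mc} is a complement on condition $(M_c)$.
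\end{itemize}

\subsection*{Notations}

We write $s=\sigma+i\tau$ and $T:=1+|\tau|$. The length of an arc $J$ is $|J|$, and
$\ell_h:=\|h'\|_\infty$. A function attached to a branch is taken to be $0$ outside
the domain of that branch. The letters $c,C$ denote positive constants which may
change from line to line. They, and the constants in $O$, $\ll$, $\asymp$, may depend
on the data listed in Theorem~\ref{th:main} and on the exponent $\beta$ fixed in
Section~\ref{sec:transfer}. (The $\vth_h$ are determined by those of the one-letter
branches, so a given $\Theta$ leaves only finitely many possibilities for them.)

\section{Bowen--Series map and coding of cusps}\label{sec:bs}

The Bowen--Series map~\cite{BS79} is $\cB(x):=g_a^{-1}x$ for $x\in[a]\setminus V$.
Since $g_a$ preserves orientation, the arc $[a]$ consists, in counter-clockwise
order, of the arc $[ab]$ of sign $+$, the arc $K_a$, and the arc $[ab]$ of sign $-$.
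In particular $K_a$ lies in the interior of $[a]$.

Hence, for a branch $h=(w,b)$ and $y\in K_b$, the point $h(y)$ is interior to $[wb]$,
and $\cB$ takes it to $y$ by removing the letters of $w$ one at a time. Moreover
$h(y)\in K$ if and only if the first sign of $h$ is $0$. So $\cH$ does consist of the
inverse branches of the first entry map $\cF_K$, and their images are disjoint.

For $n\ge1$, let $\cH_n$ be the set of branches with exactly $n$ zero signs, the first
sign being one of them. Then $\cH_1$ is the set of $h\in\cH$ with image in $K$.
Cutting at the zeros identifies $\cH_n$ with the set of composable $n$-tuples from
$\cH_1$.

\begin{lemma}\label{lem:coding}
The points $h_0\circ h_1\circ\dots\circ h_n(y)$, where $n\ge0$, $y\in W$, $h_0\in\cH$,
$h_1,\dots,h_n\in\cH_1$ and the composition is defined, run exactly once through
$C(G)\setminus(V\cup W)$.
\end{lemma}

\begin{proof}
Write a cusp $x\notin V$ as $g_{wb}v$, with $v\in V$ and $wb$ as short as possible. Then
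$wb$ is admissible, and $v\notin[\hat b]$, since otherwise $g_bv\in V$. So
$y:=g_bv\in W\cap K_b$. If $x\notin W$, then $(w,b)$ is a branch, and we cut it at the
visits to $K$. Conversely, the $\cB$-orbit of a point as in the statement reaches $V$
after at least two steps, so this point is not in $V\cup W$. The orbit determines
$y$, its last point outside $V$, and it determines the $h_j$.
\end{proof}

\section{Metric properties of inverse branches}\label{sec:metric}

We use repeatedly the identity, valid for every M\"obius map $g$,
\begin{equation}\label{eq:mobius}
 |gy-gz|^2=|g'(y)|\,|g'(z)|\,|y-z|^2 .
\end{equation}
Note also that if $w=a_1\dotsb a_n$ and $wb$ is admissible, then
\begin{equation}\label{eq:reverse}
 [\hat w]\subset[\hat a_n],\qquad \hat a_n\ne b,\qquad
 g_w[\hat w]=\overline{\dD\setminus[a_1]}.
\end{equation}

\subsection{Distortion}

\begin{lemma}\label{lem:dist}
Let $J$ be a compact arc in the interior of $[b]$. If $wb$ is admissible, then $|g_w'|$
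and the derivative of $\log|g_w'|$ are $O_J(1)$ on $J$.
\end{lemma}

\begin{proof}
We may assume that $w$ is non-empty. Choose $z\in[\hat w]$ such that $g_wz$ is the
midpoint of $\dD\setminus[a_1]$. For $y\in J$ we have $|y-z|\asymp1$
by~\eqref{eq:reverse}, and $|g_wy-g_wz|\asymp1$ because $g_wy\in[a_1]$.
By~\eqref{eq:mobius}, $|g_w'|$ has a constant order of magnitude on $J$, so that
$|g_w'|\asymp|g_wJ|\ll1$. The second claim follows by taking the logarithmic
derivative of~\eqref{eq:mobius} in $y$.
\end{proof}

\subsection{Convergence below the exponent 1}

\begin{lemma}\label{lem:tail}
There is $\sigma_0<1$ such that $\sum_{h\in\cH}\ell_h^{\sigma_0}<\infty$. The $\cB$-orbit
of almost every point visits $K$ infinitely often.
\end{lemma}

\begin{proof}
For an admissible word $u=wb$ put $K_u:=g_wK_b$. If the last sign of $u$ is non-zero,
let $u_n$ ($n\ge0$) be $u$ extended by $n$ repetitions of this sign, and let $u_n^*$ be
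$u_n$ extended by the opposite sign. Then
\[ [u_n]=[u_{n+1}]\cup K_{u_n}\cup[u_n^*], \]
with disjoint interiors. Let $\cU_0$ be the set of two-letter words of non-zero sign,
and $\cU_{j+1}:=\{u_n^*: u\in\cU_j,\ n\ge0\}$. Every admissible word of length at
least $2$ without zero signs is of the form $u_n$ with $u\in\bigcup_j\cU_j$.

First let $u\in\cU_0$. The arcs $[u_n]$ have a common endpoint $v\in V$. As
$a\mapsto\hat a\pm1$ is a permutation, the letters of $u_n$ repeat periodically. If $w$
is a period, of length $m$, then $g_w[u_n]=[u_{n+m}]$. Thus $g_w$ is non-trivial and
fixes $v$, so it is parabolic. Conjugating it to a translation, we find that
$|[u_n]\setminus[u_{n+1}]|\ll(n+1)^{-2}$ and $\bigcap_n[u_n]=\{v\}$.

Next write $u\in\cU_j$ as $u'u''$ with $u''\in\cU_0$. We claim that, uniformly,
\begin{equation}\label{eq:turn}
 |g_{u'}'|\asymp|[u]|\quad\text{on }[u''].
\end{equation}
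This is trivial for $j=0$. Otherwise let $a$ be the last letter of $u'$. The two signs
of $au''$ are opposite, so $[au'']$ is interior to $[a]$, and Lemma~\ref{lem:dist}
applies to each of these finitely many arcs.

It follows that for all $j$ and all $u\in\cU_j$,
\[ |K_{u_n}|+|[u_n^*]|\ll(n+1)^{-2}|[u]|,\qquad |K_u|\ge c\,|[u]|. \]
The ratios $x_n:=|[u_n^*]|/|[u]|$ therefore satisfy $\sum x_n\le1-c$ and
$\sum x_n^{3/4}\le C$. By H\"older's inequality, $\sum x_n^{\sigma_0}\le1-c/2$ for some
$\sigma_0\in(\frac34,1)$ independent of $u$. Hence
\begin{equation}\label{eq:generation}
 \sum_{u\in\cU_j}\sum_{n\ge0}|K_{u_n}|^{\sigma_0}
 \ll\sum_{u\in\cU_j}|[u]|^{\sigma_0}\ll(1-c/2)^j .
\end{equation}
If $h=(w,b)\in\cH$, then $wb=au$ with $a\in\Sigma$ and $u$ free of zero signs, and
$\ell_h\asymp|g_aK_u|\asymp|K_u|$ by Lemma~\ref{lem:dist}.
Summing~\eqref{eq:generation} over $j$ gives the first claim.

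If the orbit of a point $x\notin C(G)$ avoids $K$, then its itinerary has no zero sign,
and changes sign infinitely often. So $x\in\bigcup_{u\in\cU_j}[u]$ for every $j$. These
points form a null set by~\eqref{eq:generation}, and so do their translates under $G$.
\end{proof}

\subsection{Transition probabilities}

Extend $\xi$ by the value $1$ outside $K$, and put for every branch
\[ p_h(y):=|h'(y)|\,\xi(h(y))/\xi(y). \]
These weights are multiplicative under composition. By Lemma~\ref{lem:dist},
$p_h\asymp\ell_h\ll1$, and $\log p_h$ has a uniformly bounded derivative.

For $y\in K_b$, let $\pi_y$ be the probability measure on $\dD\setminus[b]$ with density
$\xi(y)^{-1}|y-z|^{-2}$. This density is $\asymp1$. By~\eqref{eq:mobius}
and~\eqref{eq:reverse}, the substitution $z\mapsto g_wz$ in the integral defining
$\xi(h(y))$ gives
\begin{equation}\label{eq:ph}
 p_h(y)=\pi_y([\hat w])\qquad(h=(w,b)\in\cH_n).
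\end{equation}
Let $\cH_n^\pm$ be the set of $(w,b)\in\cH_n$ with $[\hat w]\subset[b\pm1]$.

\begin{lemma}\label{lem:prob}
There is $\rho<1$ such that the following hold, uniformly for $n\ge1$, $b\in\Sigma$ and
$y,y'\in K_b$.
\begin{enumerate}[(i)]
\item $\sum_{h\in\cH_n}p_h(y)=1$ and $\sum_{h\in\cH_n^\pm}p_h(y)\gg1$.
\item $p_h(y)\le\rho^n$ for $h\in\cH_n$.
\item If $h\in\cH_n^+$ and $k\in\cH_n^-$ have domain $K_b$, then
\[ \Big|\log\frac{p_h(y')}{p_h(y)}-\log\frac{p_k(y')}{p_k(y)}\Big|\asymp|y-y'|. \]
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $ab$ and $\hat b\hat a$ have sign $0$ simultaneously. So the words
$\hat b\hat w$, for $(w,b)\in\cH_n$, are exactly the admissible words which begin with
$\hat b$ and stop at their $n$-th zero sign. By Lemma~\ref{lem:tail} their arcs tile
$[\hat b]$ up to a null set. Applying $g_b$, the arcs $[\hat w]$ tile $\dD\setminus[b]$.
The sums in (i) are thus $1$ and $\pi_y([b\pm1])$.

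Each $[\hat w]$ lies in a single one of the $2N-1\ge3$ arcs $[a]$, $a\neq b$. This gives
(ii) for $n=1$, and then for all $n$ by multiplicativity.

By~\eqref{eq:ph} and the mean value theorem for integrals, the left side of (iii)
equals $2|\log X|$, where
\[ X=\frac{|y-z_+|\,|y'-z_-|}{|y'-z_+|\,|y-z_-|}\asymp1 \]
for some $z_\pm\in[b\pm1]$. Ptolemy's theorem gives $|X-1|\asymp|y-y'|\,|z_+-z_-|$.
Finally $|z_+-z_-|\asymp1$, because $[b+1]$ and $[b-1]$ are disjoint.
\end{proof}

\section{Transfer operators}\label{sec:transfer}

\subsection{Skew-product}

Let $K_\Theta:=K\times\Theta$; its \emph{components} are the sets $K_b\times\{\vth\}$. We
let branches act by $h(y,\vth):=(h(y),\vth\vth_h)$, which is compatible with
composition. Put $\qf(x,\vth):=\vth\qf(x)$ and $\Phi_h(y,\vth):=\vth\phi_h(y)$.
Then~\eqref{eq:qmf} becomes
\begin{equation}\label{eq:additive}
 \qf\circ h=\qf+\Phi_h\qquad(h\in\cH).
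\end{equation}
From now on the letter $y$ usually denotes a point of $K_\Theta$.

Let $\nu$ be the probability measure on $K_\Theta$ with density proportional to $\xi$.
Define
\[ \LL_{s,\vt}f:=\sum_{h\in\cH_1}p_h^s\,\e^{i\inpd{\vt,\Phi_h}}\,f\circ h,\qquad
   \LL_s:=\LL_{s,0},\qquad\LL:=\LL_1. \]
We have $\LL\1=\1$ by Lemma~\ref{lem:prob}. The images of the branches in $\cH_1$ tile
$K$ up to a null set, so a change of variables gives $\nu(\LL f)=\nu(f)$. By Jensen's
inequality, $\LL$ has norm $1$ on $L^2(\nu)$.

In probabilistic terms, if $y$ has law $\nu$ and $h\in\cH_1$ is then chosen with
probability $p_h(y)$, the point $h(y)$ again has law $\nu$. The symbol $\E$ will refer
to this pair $(y,h)$, which realises~\eqref{eq:Phi} with
\[ \Phi=\Phi_h(y),\qquad \fd=-\E\log p_h(y). \]
So $\fd\ge-\log\rho>0$, $\fd<\infty$ by Lemma~\ref{lem:tail}, and
$\E|\Phi|^\alpha<\infty$ by~\eqref{eq:moments}.

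\subsection{The generating series}

Put
\[ \fS(s,\vt):=\sum_{x\in G\cb\setminus\{1\}}\psi(x)\,q(x)^{-2s}\,\e^{i\inpd{\vt,\qf(x)}}, \]
and let $\fS_0(s,\vt)$ be the finite subsum over $x\in V\cup W$. Define
\begin{gather*}
 \psi_s(x,\vth):=\1_{\vth=1}\,\psi(x)\Big(\frac4{|x-1|^2\xi(x)}\Big)^s,\qquad
 f_{s,\vt}:=\sum_{h\in\cH}p_h^s\,\e^{i\inpd{\vt,\Phi_h}}\,\psi_s\circ h,\\
 \Lambda_{s,\vt}(F):=\sum_{y\in(W\cap G\cb)\times\Theta}
   \big(\xi(y)\Upsilon(y)^{-2}\big)^s\,\e^{i\inpd{\vt,\qf(y)}}F(y).
\end{gather*}

\begin{lemma}\label{lem:series}
For $\sigma>1$ the series $\fS(s,\vt)$ converges absolutely, and
\[ \fS(s,\vt)=\fS_0(s,\vt)+\Lambda_{s,\vt}\Big(\sum_{n\ge0}\LL_{s,\vt}^nf_{s,\vt}\Big). \]
\end{lemma}

\begin{proof}
By~\eqref{eq:upsilon}, applying a branch $h$ multiplies $\xi\Upsilon^{-2}$ by $p_h$.
Expand the right side, and use~\eqref{eq:additive} and Lemma~\ref{lem:coding}. For each
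cusp, exactly one initial element of $\Theta$ leads to the final element $1$, and it
contributes the corresponding term of $\fS$. Everything converges absolutely, because
$f_{\sigma,0}$ is bounded and $\LL_\sigma\1\le\rho^{\sigma-1}<1$.
\end{proof}

\subsection{Moments and the functional space}

Fix $\beta\in(0,\alpha)$ with $\beta\le3$, and let $\gamma:=\min(1,\beta)$. Choose
$\eta\in(0,\frac16]$ with $\frac\beta\alpha+\frac{4\eta}\lambda+\frac{2\eta}{1-\sigma_0}\le1$.
Put $A_h:=1+\|\phi_h\|_\infty$ and $B_h:=1+\|\phi_h\|_{(\kappa_0)}$. H\"older's inequality
for the weights $\ell_h$, together with~\eqref{eq:moments} and Lemma~\ref{lem:tail}, gives
\begin{equation}\label{eq:master}
 \sum_{h\in\cH}\ell_h^{1-2\eta}A_h^\beta B_h^{4\eta}\ll1 .
\end{equation}
From here on the moment condition is used only in this form.

Let $\kappa:=\eta\kappa_0$. For $f:K_\Theta\to\C$ define the pointwise H\"older constant
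\[ Df(y):=\sup_{y'\neq y}\frac{|f(y')-f(y)|}{|y'-y|^\kappa}, \]
where $y'$ runs over the component of $y$. Let $H$ be the Banach algebra of functions
with $\|f\|:=\|f\|_\infty+\|Df\|_\infty<\infty$. Interpolating between the supremum norm
and the Lipschitz or $\kappa_0$-H\"older seminorm, we get for $|\Re z|\le2$ and
$\nvt\le1$
\begin{equation}\label{eq:weights}
 \|p_h^z\|\ll(1+|z|)^\kappa\ell_h^{\Re z},\qquad \|\Phi_h\|\ll A_hB_h^\eta,\qquad
 \|\e^{i\inpd{\vt,\Phi_h}}\|\ll B_h^\eta .
\end{equation}
The first bound holds for all branches, and the others for $h\in\cH$.

In a Banach algebra, Taylor's formula at the orders $k-1$ and $k$ shows that
\begin{equation}\label{eq:taylor}
 \Big\|\e^Z-\sum_{j<k}\frac{Z^j}{j!}\Big\|\le2\|Z\|^\zeta\sup_{0\le u\le1}\|\e^{uZ}\|
 \qquad(k\ge1,\ k-1\le\zeta\le k).
\end{equation}
In particular,
\begin{equation}\label{eq:small}
 \|\e^{i\inpd{\vt,\Phi_h}}-1\|\ll(\nvt A_h)^\zeta B_h^{2\eta}\qquad(0\le\zeta\le1).
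\end{equation}

\begin{lemma}\label{lem:holo}
Let $\nvt\le1$. In the strip $|\sigma-1|<\eta$, the operator $\LL_{s,\vt}$ on $H$, the
element $f_{s,\vt}$ of $H$ and the functional $\Lambda_{s,\vt}$ are holomorphic in $s$,
with norms $O(T^{2\kappa})$. For $|s-1|<\eta$, each of them differs from its value at
$\vt=0$ by $O(\nvt^\gamma)$ in norm.
\end{lemma}

\begin{proof}
We have $\|f\circ h\|\ll\|f\|$ for $h\in\cH_1$. Also $\|\psi_s\circ h\|\ll T^\kappa$ for
$h\in\cH$, since the image of $h$ lies either in one $K_a$ or outside $K$. Now sum over
$h$, using~\eqref{eq:weights}, \eqref{eq:small} with $\zeta=\gamma$,
and~\eqref{eq:master}. The functional is a finite sum, for which the claims are clear.
\end{proof}

\section{Contraction estimates}\label{sec:contraction}

\subsection{Two elementary inequalities}

For $h\in\cH_n$ and a function $v$ on the domain of $h$, we have pointwise
\begin{equation}\label{eq:leibniz}
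 D(v\cdot f\circ h)\le\|Dv\|_\infty\,|f|\circ h+\|v\|_\infty\,\ell_h^\kappa\,(Df)\circ h .
\end{equation}
Taking $v=p_h^{1+i\tau}$ and summing, we obtain, uniformly in $n\ge1$ and $\tau\in\R$,
\begin{equation}\label{eq:LY}
 T^{-\kappa}D(\LL_{1+i\tau}^nf)\ll\LL^n|f|+\rho^{\kappa n}\,\LL^n(T^{-\kappa}Df).
\end{equation}
We shall combine this twice with the following observation.

\begin{lemma}\label{lem:two}
Suppose that an operator $L$ and two seminorms $N_1,N_2$ satisfy, for some $c\in(0,1)$,
all $f$ and all $n\ge n_0$,
\begin{align*}
 N_1(L^nf)&\le(1-c)N_1(f)+C\rho^{\kappa n}N_2(f),\\
 N_2(L^nf)&\le CN_1(f)+C\rho^{\kappa n}N_2(f).
\end{align*}
Then $(N_1+N_2)(L^mf)\le\frac14(N_1+N_2)(f)$ for some $m$ depending only on
$c,C,n_0,\rho^\kappa$.
\end{lemma}

\begin{proof}
As $n\to\infty$, the matrix $M_n$ of coefficients tends to
$M=\left(\begin{smallmatrix}1-c&0\\C&0\end{smallmatrix}\right)$, whose powers tend to $0$.
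Choose $j$ such that the entries of $M^j$ are less than $\frac18$, then $n$ such that
the same holds for $M_n^j$, and take $m=jn$.
\end{proof}

\subsection{The frequency zero}

Put $\PP f:=\nu(f)\1$.

\begin{proposition}\label{prop:gap}
The operator $\Id-\LL+\PP$ has a bounded inverse $\RR$ on $H$. We have $\RR\1=\1$ and
$\nu\circ\RR=\nu$.
\end{proposition}

\begin{proof}
Fix a pair $a_0a$ of sign $0$, and a point $y_0$ in the component
$X_0:=K_{a_0}\times\{1\}$. Prefixing $a_0$ to the branches $(aw,b)$ of
Hypothesis~\ref{hyp}(a) produces elements of $\cH_{r_0}$, and multiplies $\vth_h$ on the
right by a fixed element of $\Theta$. So every component is mapped into $X_0$ by some
branch in $\cH_{r_0}$. Hence $\LL^{r_0}f\gg\inf_{X_0}f$ for $f\ge0$.

For $y\in X_0$ and $h\in\cH_n$ defined on $X_0$, we have $p_h(y)\gg p_h(y_0)$ and
$|h(y)-h(y_0)|\ll\rho^n$. Therefore
\[ \inf\LL^{n+r_0}f\ge c\,\LL^nf(y_0)-C\rho^{\kappa n}\|Df\|_\infty\qquad(f\in H,\ f\ge0). \]
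For real $f$, apply this to $f-\inf f$ and to $\sup f-f$, and add. With
$\osc f:=\sup f-\inf f$, the result is
\[ \osc(\LL^{n+r_0}f)\le(1-c)\osc f+C\rho^{\kappa n}\|Df\|_\infty . \]
Moreover~\eqref{eq:LY}, applied to $f-\inf f$, gives
$\|D\LL^nf\|_\infty\ll\osc f+\rho^{\kappa n}\|Df\|_\infty$. By Lemma~\ref{lem:two}, a power
of $\LL$ contracts $\osc f+\|Df\|_\infty$. On real functions in the invariant subspace
$\ker\nu$, this is a norm equivalent to $\|f\|$. So $\Id-\LL$ is invertible on $\ker\nu$,
and the claims follow from $H=\C\1\oplus\ker\nu$.
\end{proof}

\subsection{Dolgopyat-type estimate}

Let $\|\cdot\|_2$ be the norm of $L^2(\nu)$, and put
\[ \|f\|_{2,\tau}:=\|f\|_2+T^{-\kappa}\|Df\|_2\qquad(f\in H). \]
Averaging the inequality $|f(y')|\le|f(y)|+2Df(y)$ over $y$ in the component of $y'$, we
see that
\begin{equation}\label{eq:embed}
 T^{-\kappa}\|f\|_\infty\ll\|f\|_{2,\tau}\le\|f\| .
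\end{equation}
The next proposition is the heart of the proof.

\begin{proposition}\label{prop:osc}
For every $\tau_0>0$ there is $m\ge1$ such that
\[ \|\LL_{1+i\tau}^mf\|_{2,\tau}\le\tfrac14\|f\|_{2,\tau}\qquad(f\in H,\ |\tau|\ge\tau_0). \]
\end{proposition}

\begin{proof}
Constants may depend on $\tau_0$, but not on $\tau$ or $n$. Let $n\ge1$ and
$F:=\LL_{1+i\tau}^nf$. At each point, $F$ is the mean of the numbers
$p_h^{i\tau}f\circ h$ under the probabilities $(p_h)_{h\in\cH_n}$. Write
$e_h:=F-p_h^{i\tau}f\circ h$ for the deviations. The variance $\sum_hp_h|e_h|^2$ equals
$\LL^n(|f|^2)-|F|^2$, and so
\begin{equation}\label{eq:variance}
 \int\sum_{h\in\cH_n}p_h|e_h|^2\df\nu=\|f\|_2^2-\|F\|_2^2 .
\end{equation}

Let $y'$ be obtained by moving $y$ through the angle $c_0/T$ in the direction of the
midpoint of its component, where $c_0$ is a small constant. Then $y'$ is in the same
component, and the image of $\nu$ under $y\mapsto y'$ is at most $C\nu$. Put
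$\omega_h:=(p_h(y')/p_h(y))^{i\tau}$. We have the identity
\begin{equation}\label{eq:shift}
 F(y')-\omega_hF(y)=e_h(y')-\omega_he_h(y)+p_h(y')^{i\tau}\big(f(h(y'))-f(h(y))\big).
\end{equation}

Let $h\in\cH_n^+$ and $k\in\cH_n^-$ be defined at $y$. By Lemma~\ref{lem:prob}(iii), the
phases of $\omega_h$ and $\omega_k$ differ by an amount $\asymp c_0|\tau|/T$. We fix $c_0$
so small that this amount is at most $\pi$. Then $|\omega_h-\omega_k|\gg1$, whence
\[ |F(y)|^2\ll|F(y')-\omega_hF(y)|^2+|F(y')-\omega_kF(y)|^2 . \]
Multiply by $p_h(y)p_k(y)$ and sum over $h$ and $k$. By Lemma~\ref{lem:prob}(i), (ii)
and~\eqref{eq:shift},
\[ |F(y)|^2\ll\sum_{h\in\cH_n}p_h(y)\Big(|e_h(y')|^2+|e_h(y)|^2
    +(\rho^n/T)^{2\kappa}\,Df(h(y))^2\Big). \]
Now integrate over $y$, using $p_h(y)\asymp p_h(y')$, \eqref{eq:variance} and the
invariance of $\nu$. This gives
\[ c\,\|F\|_2^2\le\|f\|_2^2-\|F\|_2^2+\rho^{2\kappa n}T^{-2\kappa}\|Df\|_2^2, \]
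and therefore
\[ \|F\|_2\le(1+c)^{-1/2}\|f\|_2+\rho^{\kappa n}T^{-\kappa}\|Df\|_2 . \]
This is the first hypothesis of Lemma~\ref{lem:two} for $N_1(f)=\|f\|_2$ and
$N_2(f)=T^{-\kappa}\|Df\|_2$. The second follows by taking $L^2$ norms
in~\eqref{eq:LY}.
\end{proof}

Since $m$ does not depend on $\tau$, we can now bring in $\sigma$ and $\vt$ by continuity.

\begin{corollary}\label{cor:strip}
For every $\tau_0>0$ there are $\delta,t_0,c>0$ such that, for $|\sigma-1|\le2\delta$,
$|\tau|\ge\tau_0$ and $\nvt\le t_0$,
\[ \|\LL_{s,\vt}^nf\|_\infty\ll_{\tau_0}T^\kappa\e^{-cn}\|f\|\qquad(f\in H,\ n\ge0). \]
\end{corollary}

\begin{proof}
Let $|\sigma-1|<\eta$. We have
\[ F:=(\LL_{s,\vt}-\LL_{1+i\tau})f=\sum_{h\in\cH_1}p_h^{1+i\tau}u_h\cdot f\circ h,\qquad
   u_h:=p_h^{\sigma-1}\e^{i\inpd{\vt,\Phi_h}}-1, \]
and $u_h$ does not depend on $\tau$. By~\eqref{eq:weights} and Schwarz's lemma,
$\|p_h^{\sigma-1}-1\|\ll|\sigma-1|\ell_h^{-\eta}$. Together with~\eqref{eq:small} for
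$\zeta=\gamma/2$ and~\eqref{eq:master}, this gives
$\sum_h\ell_h\|u_h\|^2\ll|\sigma-1|^2+\nvt^\gamma$. By~\eqref{eq:leibniz},
\[ |F|+T^{-\kappa}DF\ll\sum_{h\in\cH_1}p_h\|u_h\|\,\big(|f|+T^{-\kappa}Df\big)\circ h . \]
The Cauchy--Schwarz inequality and the invariance of $\nu$ now yield
\[ \|F\|_{2,\tau}\ll\big(|\sigma-1|+\nvt^{\gamma/2}\big)\|f\|_{2,\tau}. \]
Also $\|\LL_{1+i\tau}\|_{2,\tau}\ll1$ by~\eqref{eq:LY}. Hence, with $m$ as in
Proposition~\ref{prop:osc} and $\delta,t_0$ small, we have $\|\LL_{s,\vt}\|_{2,\tau}\ll1$ and
$\|\LL_{s,\vt}^m\|_{2,\tau}\le\frac12$. Iterate, and apply~\eqref{eq:embed}.
\end{proof}

\section{Meromorphic continuation of the generating series}\label{sec:continuation}

Let $\EE:=\LL_{s,\vt}-\LL$. Near $(s,\vt)=(1,0)$ we have $\|\EE\|\ll|s-1|+\nvt^\gamma$ by
Lemma~\ref{lem:holo}. Hence
\[ \RR_{s,\vt}:=(\Id-\LL_{s,\vt}+\PP)^{-1}=\sum_{j\ge0}(\RR\EE)^j\RR \]
exists there, is holomorphic in $s$, and equals $\RR_{s,0}+O(\nvt^\gamma)$. Put
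\begin{equation}\label{eq:Delta}
 \Delta(s,\vt):=1-\nu(\RR_{s,\vt}\1)=-\nu(\EE\1)-\nu(\EE\RR\EE\1)+O(\|\EE\|^3).
\end{equation}
Since $\nu(\EE\1)=\E\big(p_h(y)^{s-1}\e^{i\inpd{\vt,\Phi}}-1\big)$, we have
\begin{equation}\label{eq:Delta1}
 \Delta(s,0)=\fd(s-1)+O(|s-1|^2),\qquad \Delta(s,\vt)=\Delta(s,0)+O(\nvt^\gamma).
\end{equation}

\begin{proposition}\label{prop:cont}
There are $\delta,t_0>0$ such that the following hold for $\nvt\le t_0$.
\begin{enumerate}[(i)]
\item The function $\fS(\cdot,\vt)$ continues meromorphically to $\sigma>1-2\delta$. Its only
pole $s_0(\vt)$ there is simple, is a zero of $\Delta(\cdot,\vt)$, and satisfies
$s_0(\vt)=1+O(\nvt^\gamma)$.
\item The residue satisfies $\fr(\vt)=\fr(0)+O(\nvt^\gamma)$, and $\fr(0)>0$.
\item $\fS(s,\vt)\ll T^{1/2}$ for $|\sigma-1|\le\delta\le|s-1|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a small $r>0$ such that $|\Delta(s,0)-\fd(s-1)|\le\frac12\fd|s-1|$ for $|s-1|\le r$.
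Apply Corollary~\ref{cor:strip} with $\tau_0=r/2$; we may assume $\delta\le r/4$. By
Lemmas~\ref{lem:series} and~\ref{lem:holo}, $\fS$ continues holomorphically to the region
$|\sigma-1|<2\delta$, $|\tau|>r/2$, and is $O(T^{3\kappa})$ there. Note that
$3\kappa\le\frac12$.

The rest of the strip lies in the disk $|s-1|<r$. For $t_0$ small,
\eqref{eq:Delta1} and Rouch\'e's theorem show that $\Delta(\cdot,\vt)$ has exactly one zero
$s_0=s_0(\vt)$ in this disk. It is simple, $s_0-1\ll\nvt^\gamma$, and $|\Delta|\gg1$ for
$\delta\le|s-1|\le r$. For $s\ne s_0$ put
\[ F:=\RR_{s,\vt}f_{s,\vt}+\frac{\nu(\RR_{s,\vt}f_{s,\vt})}{\Delta(s,\vt)}\,\RR_{s,\vt}\1 . \]
The fraction equals $\nu(F)$, so $(\Id-\LL_{s,\vt})F=f_{s,\vt}$. For $\sigma>1$ the operator
$\LL_{s,\vt}$ strictly contracts the supremum norm, and therefore
$F=\sum_n\LL_{s,\vt}^nf_{s,\vt}$. Thus $\fS_0+\Lambda_{s,\vt}(F)$ continues $\fS$ to the disk.
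By Lemma~\ref{lem:holo} and Cauchy's estimates, its residue at $s_0$ is
\[ \fr(\vt)=\frac{\nu(\RR_{s_0,\vt}f_{s_0,\vt})\,\Lambda_{s_0,\vt}(\RR_{s_0,\vt}\1)}
                 {\partial_s\Delta(s_0,\vt)}
   =\frac{\nu(f_{1,0})\,\Lambda_{1,0}(\1)}{\fd}+O(\nvt^\gamma). \]
Here $\nu(f_{1,0})>0$, because the images of the branches in $\cH$ cover almost all of
$\dD$. Also $\Lambda_{1,0}(\1)>0$, because the infinite set $G\cb$ meets $W$ by
Lemma~\ref{lem:coding}.
\end{proof}

\section{Asymptotic behaviour of the pole}\label{sec:pole}

\subsection{The general case}

By~\eqref{eq:Delta1} and Cauchy's estimates, $\partial_s\Delta(s,\vt)=\fd+O(\nvt^\gamma)$ on
the segment from $1$ to $s_0(\vt)$. By~\eqref{eq:Delta},
$\Delta(1,\vt)=-\E(\e^{i\inpd{\vt,\Phi}}-1)+O(\nvt^{2\gamma})$. Since $\Delta$ vanishes at
$s_0(\vt)$, we conclude that
\begin{equation}\label{eq:s0}
 s_0(\vt)-1=\fd^{-1}\,\E\big(\e^{i\inpd{\vt,\Phi}}-1\big)+O(\nvt^{2\gamma}).
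\end{equation}

\subsection{The Gaussian case}

Assume that $\beta>2$, so that $\gamma=1$. Put
\[ \mu_0:=\fd^{-1}\E(\Phi),\qquad \Psi_h:=\Phi_h+\mu_0\log p_h,\qquad
   \chi:=\RR\Big(\sum_{h\in\cH_1}p_h\Psi_h\Big). \]
The sum converges in $H^d$ by~\eqref{eq:master}, and $\chi$ is $\R^d$-valued. As
in~\cite{BD22,BDL}, we express the covariance through Gordin's martingale
difference~\cite{Gor69}:
\begin{equation}\label{eq:Sigma}
 \Xi:=\Psi_h(y)+\chi(h(y))-\chi(y),\qquad \Sigma_\Phi:=2\fd^{-1}\,\E(\Xi\,\Xi^T).
\end{equation}

\begin{lemma}\label{lem:clt}
If $\beta>2$, then $s_0(\vt)-1=i\inpd{\vt,\mu_0}-\frac14\vt^T\Sigma_\Phi\vt+O(\nvt^\beta)$.
\end{lemma}

\begin{proof}
Let $s=s_0(\vt)$. By~\eqref{eq:s0}, $s-1=i\inpd{\vt,\mu_0}+O(\nvt^2)$, so that
\[ Z_h:=(s-1)\log p_h+i\inpd{\vt,\Phi_h}=i\inpd{\vt,\Psi_h}+O(\nvt^2)\log p_h . \]
By~\eqref{eq:weights}, $\|Z_h\|\ll\nvt\,\ell_h^{-\eta/3}A_hB_h^\eta$ and
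$\|\e^{uZ_h}\|\ll\ell_h^{-\eta}B_h^\eta$ for $0\le u\le1$. Hence~\eqref{eq:taylor} with $k=3$,
$\zeta=\beta$, and~\eqref{eq:master} give, in $H$,
\[ \EE f=\sum_{h\in\cH_1}p_h\big(Z_h+\tfrac12Z_h^2\big)f\circ h+O(\nvt^\beta\|f\|). \]
Insert this in~\eqref{eq:Delta}. The equation $\Delta(s,\vt)=0$ becomes
\[ \fd(s-1)=i\inpd{\vt,\E\Phi}
  -\tfrac12\E\Big(\inpd{\vt,\Psi_h(y)}^2+2\inpd{\vt,\Psi_h(y)}\inpd{\vt,\chi(h(y))}\Big)
  +O(\nvt^\beta). \]
As $\E\Psi_h(y)=0$, we have $\nu(\chi)=0$ and $\chi=\sum_hp_h\Psi_h+\LL\chi$. In other words,
$\chi(y)$ is the conditional expectation of $\Psi_h(y)+\chi(h(y))$ given $y$. So
\[ \E\inpd{\vt,\Xi}^2=\E\inpd{\vt,\Psi_h(y)+\chi(h(y))}^2-\E\inpd{\vt,\chi(y)}^2 . \]
Since $y$ and $h(y)$ have the same law, this is the last expectation in the formula for
$\fd(s-1)$.
\end{proof}

\section{Estimation of the characteristic function}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:main}]
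Take $\delta,t_0$ from Proposition~\ref{prop:cont}. Decrease $t_0$ so that $s_0=s_0(\vt)$
satisfies $|s_0-1|\le\delta/8$ and $|\fr(\vt)/(s_0\fr(0))-1|\le\frac12$. Put
\[ S_\vt(Y):=\sum_{x\in G\cb,\ 0<q(x)^2\le Y}\psi(x)\,\e^{i\inpd{\vt,\qf(x)}} . \]
We apply Perron's formula in its integrated form, and move the line to $\sigma=1-\delta$.
The integrals converge absolutely by Proposition~\ref{prop:cont}(iii), and we get
\[ \int_0^YS_\vt(u)\df u
  =\frac1{2\pi i}\int_{\sigma=1+\delta}\fS(s,\vt)\frac{Y^{s+1}}{s(s+1)}\df s
  =\frac{\fr(\vt)\,Y^{s_0+1}}{s_0(s_0+1)}+O(Y^{2-\delta}). \]
Let $Y$ be large and $Z:=Y^{1-\delta/2}$. Taking differences, the mean values of $S_\vt$ on
$[Y-Z,Y]$ and on $[Y,Y+Z]$ are both
\begin{equation}\label{eq:count}
 \fr(\vt)\,Y^{s_0}/s_0+O(Y^{1-3\delta/8}).
\end{equation}
The function $S_0$ is non-decreasing, so $S_0(Y)=\fr(0)Y+O(Y^{1-3\delta/8})$. It follows that
on $[Y,Y+Z]$ the function $S_\vt$ varies by at most $S_0(Y+Z)-S_0(Y)\ll Y^{1-3\delta/8}$.
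Hence $S_\vt(Y)$ itself is given by~\eqref{eq:count}, in which the main term has modulus
$\gg Y^{1-\delta/8}$. Taking $Y=Q^2$ and dividing by $S_0(Y)$, we obtain the asymptotic
formula for large $Q$, with
\[ U_1(\vt):=2(s_0(\vt)-1),\qquad U_2(\vt):=\log\frac{\fr(\vt)}{s_0(\vt)\fr(0)},\qquad
   \delta_0:=\delta/2 . \]
Bounded values of $Q$ involve finitely many cusps, at which $\qf\ll1$ by
Lemma~\ref{lem:coding}, \eqref{eq:qmf} and~\eqref{eq:moments}. They are covered by
decreasing $t_0$, which we also do so that $U_1,U_2$ are defined on $[-t_0,t_0]^d$.

So far $\beta$ was arbitrary. We fix $t_0,\delta_0,U_1,U_2$ by choosing $\beta=\min(1,\alpha/2)$.
Now let $\eps\in(0,\alpha)$; if $\alpha>2$ we may assume $\eps<\alpha-2$. Run the argument again
with $\beta=\min(3,\alpha-\eps)$. The relation $S_\vt(Y)\sim\fr(\vt)Y^{s_0}/s_0$ determines
$s_0$ and $\fr$, so we find the same $U_1,U_2$ on a ball around $0$ whose radius depends on
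$\eps$. On this ball the three expansions are~\eqref{eq:s0},
Proposition~\ref{prop:cont}(i)--(ii) and Lemma~\ref{lem:clt}. Outside it they hold trivially,
since $U_1$ and $U_2$ are bounded.
\end{proof}

\section{The cuspidal moments condition}\label{sec:Mc}

For applications, \cite{BDL} also state a condition $(M_c)$ which involves essentially only
powers of parabolic elements, and show that it implies~\eqref{eq:moments}. For completeness
we derive this from the proof of Lemma~\ref{lem:tail}.

Cut the sequence of signs of the itinerary of $x\notin C(G)$ into blocks, a block being
either a single $0$ or a maximal run of equal non-zero signs. The cuspidal acceleration
is $\cF_c(x):=\cB^m(x)$, where $m$ is the length of the first block. Let $\cH_c$ be the set
of its inverse branches, indexed by the word which is removed. Each $h\in\cH$ factors as
$k_1\circ\dots\circ k_r$ with $k_j\in\cH_c$. Condition $(M_c)$ asks for maps
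$(\phi_k)_{k\in\cH_c}$ such that
\begin{gather}
 \phi_h=\sum_{j=1}^r\vth_{k_{j+1}\circ\dots\circ k_r}\;\phi_{k_j}\circ k_{j+1}\circ\dots\circ k_r
 \qquad(h\in\cH),\label{eq:Mc1}\\
 \sum_{k_1,k_2\in\cH_c}\|k_1'\|_\infty\|k_2'\|_\infty
 \Big(\|\phi_{k_1}\|_{\infty,\im k_2}^\alpha+\|\phi_{k_1}\|_{(\kappa_0),\im k_2}^\lambda\Big)<\infty,
 \label{eq:Mc2}
\end{gather}
where the norms of $\phi_{k_1}$ are taken on the part of its domain lying in the image of $k_2$.

\begin{lemma}
Conditions~\eqref{eq:Mc1} and~\eqref{eq:Mc2} imply~\eqref{eq:moments}.
\end{lemma}

\begin{proof}
Put $\varphi(x):=\|\phi_{k_1}\|_{\infty,\im k_2}$, where $k_1,k_2$ correspond to the first two
blocks of $x$. Then $\int\varphi^\alpha<\infty$ by~\eqref{eq:Mc2}. Write
$\cF_K(x)=\cF_c^{r(x)}(x)$, and let $S(x):=\sum_{j<r(x)}\varphi(\cF_c^jx)$. By~\eqref{eq:Mc1},
$\|\phi_h\|_\infty\ll S$ almost everywhere on the image of $h\in\cH$. Hence
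$\sum_h\ell_h\|\phi_h\|_\infty^\alpha\ll\int_{\dD}S^\alpha$.

On $K$ we have $S=\varphi+(S\1_{\dD\setminus K})\circ\cB$, so it is enough to integrate outside
$K$. There, up to a null set, $\{r>j\}$ is the union of the arcs $[u]$ with $u\in\cU_j$, and
$\cF_c^j=g_{u'}^{-1}$ on $[u]$. For non-negative $x_j$ we have
$\sum x_j\le2\sup_j(j+1)^2x_j$. So~\eqref{eq:turn} and~\eqref{eq:generation} give
\[ \int_{\dD\setminus K}S^\alpha
  \ll\sum_{j\ge0}(j+1)^{2\alpha}\sum_{u\in\cU_j}\int_{[u]}\varphi^\alpha\circ g_{u'}^{-1}
  \ll\sum_{j\ge0}(j+1)^{2\alpha}\sum_{u\in\cU_j}|[u]|\int_{\dD}\varphi^\alpha
  \ll\int_{\dD}\varphi^\alpha . \]
The H\"older seminorms are treated in the same way, with $\lambda$ in place of $\alpha$, because
the maps $k_{j+1}\circ\dots\circ k_r$ have uniformly bounded derivatives on the domain of $h$
by Lemma~\ref{lem:dist}.
\end{proof}

\end{document}
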